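# Satellite ruling polynomials count representations: a short proof by block matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leverson and Rutherford expressed the ruling polynomials of permutation-braid satellites of a Legendrian knot as counts of representations of its Chekanov–Eliashberg algebra. They deduced that total representation numbers equal colored ruling polynomials. We give a short proof of both theorems, in all gradings, by linear algebra on a plat front. It uses neither the DGA of the satellite nor the DGA of the pattern.

## 1. Introduction

### Setting

We follow [LR]. Let $K\subset\mathbb R^3$ be an oriented Legendrian knot with one base point. Let $m\ge0$, $\mathbb F=\mathbb F_q$ and $z=q^{1/2}-q^{-1/2}$.

- If $m$ is even, assume $r(K)=0$ and put $\Gamma=\mathbb Z$.
- If $m$ is odd, assume $m\mid 2r(K)$ and $\operatorname{char}\mathbb F=2$, and put $\Gamma=\mathbb Z/m$.

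Thus $K$ has a $\Gamma$-valued Maslov potential. Degrees of linear maps are always read mod $m$.

Let $\beta\subset J^1S^1$ be a positive permutation braid on $n$ strands, so any two strands cross at most once. It carries a Maslov potential with values $\mu_1,\dots,\mu_n\in\mathbb Z$, from top to bottom, at either end. Let $V=\mathbb F^n$ with $\deg e_u=\mu_u$. Let $B$ be the group of invertible upper triangular matrices of degree $0$. A *differential* on $V$ is a strictly upper triangular matrix $d$ of degree $1$ with $d^2=0$.

Label each crossing of $\beta$ by an element $p\in\mathbb F$, with $p=0$ unless its two strands have equal potential mod $m$. To a crossing $\sigma_k$ assign the identity matrix with the block $\left(\begin{smallmatrix}p&1\\1&0\end{smallmatrix}\right)$ in rows and columns $k,k+1$. Let $P(\mathbf p)$ be the product of these matrices from left to right. Then $w=P(\mathbf 0)$ is the permutation matrix of $\beta$. The *path subset* is
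$$B^m_\beta=\{\Delta P(\mathbf p)U:\ \Delta\in B\text{ diagonal},\ \mathbf p\text{ a labeling},\ U\in B\text{ unipotent}\}.$$
The three factors count paths through the base points, the crossings and the dip in the diagram of [LR, §4].

Let $n_k=n_{-k}$ be the dimension of the space of degree $k$ endomorphisms of $V$. Put
$$s_V(l)=\lim_{N\to\infty}\sum_{|k|\le N}n_k\,\eta^k(l),\qquad \eta^k(l)=\begin{cases}(-1)^{l-k},&l\ge k,\\ (-1)^{l-k+1},&l<k.\end{cases}$$
Write $s$ for this function when $\dim V=1$. Put $\lambda_m(\beta)=\sum s(|a|)$, summed over the crossings $a$ of $\beta$.

The DGA $\mathcal A(K)$ is the fully noncommutative one, generated by the Reeb chords and $t^{\pm1}$. For a set $T$ of degree $0$ automorphisms of $V$, let $\mathcal R(d,T)$ be the set of algebra maps $f:\mathcal A(K)\to\operatorname{End}V$ such that
$$\deg f(x)=-|x|,\qquad f(\partial x)=d\,f(x)-(-1)^{|x|}f(x)\,d,\qquad f(t)\in T.$$
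The *reduced representation number* is
$$\widetilde{\operatorname{Rep}}_m(K,(V,d),T)=q^{-\frac12n_0-\frac12\sum_a s_V(|a|)}\,|\mathcal R(d,T)|,\tag{1}$$
where $a$ runs over the Reeb chords. For $\mu=0$, the *total representation number* is
$$\operatorname{Rep}_m(K,\mathbb F_q^n)=q^{n^2/2}\,|GL_n(\mathbb F)|^{-1}\,\widetilde{\operatorname{Rep}}_m(K,(V,0),GL_n(\mathbb F)).$$

### The theorems

Write $R^m$ for the $m$-graded ruling polynomial (recalled in §3) and $S(K,\beta)$ for the satellite.

**Theorem A** (Leverson–Rutherford). *Summing over all differentials $d$ on $V$,*
$$R^m_{S(K,\beta)}(z)=q^{-\lambda_m(\beta)/2}z^{-n}\sum_d\widetilde{\operatorname{Rep}}_m(K,(V,d),B^m_\beta).$$

**Theorem B** (Leverson–Rutherford). *If $m\ne1$, then*
$$\operatorname{Rep}_m(K,\mathbb F_q^n)=R^m_{n,K}(q):=\frac1{\alpha_n}\sum_{\beta\in S_n}q^{l(\beta)/2}R^m_{S(K,\beta)}(z).$$
*Here each $\beta$ has potential $0$ and length $l(\beta)$, and $\alpha_n=q^{n(n-1)/4}\prod_{k=1}^n\frac{q^{k/2}-q^{-k/2}}{z}$.*

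### Previous work and what is new

The only proof I know of is the one in [LR]. The later papers [MR] and [Mu] build on it. That proof has five parts:

1. It computes the DGA of $S(K,\beta)$ by classifying thick and thin disks in a dipped diagram.
2. It differentiates the path matrix, using a van Kampen argument.
3. It proves that suitable braid words are "path injective" and "path generated".
4. It compares the normalizations.
5. It applies to the satellite the theorem that augmentation numbers equal ruling polynomials [HR, NRSS].

What is new here is the proof. Rulings of a plat count the ways to carry a triangular square-zero matrix across it by elementary conjugations. For the satellite, we read this matrix in $n\times n$ blocks. The conditions that it stay triangular become, after one change of basis, the equations for a representation of $\mathcal A(K)$.

Parts 1 and 2 disappear, and parts 3 and 4 take a few lines each. We also prove the one counting formula that replaces part 5, so the case $n=1$ is not assumed. We do not recover the formula for the DGA of the satellite that [LR] obtain along the way.

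Several ideas are borrowed. The matrices are the Morse complex sequences of Pushkar and Henry [He, HR], which are related to [Ka] and [Si]. For rank one treatments by tangles and flags, see [Su, Ha, GH]. The normal form is Barannikov's [Ba], and the count of returns comes from [NS, NRSS]. Assembling the crossings of a satellite into matrices goes back to [NR, LR]. The deduction of Theorem B from Theorem A is that of [LR].

### Results used without proof

Besides the Bruhat decomposition of $GL_n$, we use three foundational facts.

**(F1)** The polynomial $R^m$ is a Legendrian isotopy invariant [CP], and satellites are well defined on isotopy classes [NT]. A front for $S(K,\beta)$ consists of $n$ nearby vertical translates of the front of $K$, with $\beta$ inserted along any arc oriented to the right. Maslov potentials add.

**(F2)** Legendrian isotopy and moving the base point change $\mathcal A(K)$ by stabilizations, their inverses, and tame isomorphisms. The tame isomorphisms fix $t$ and preserve the degrees of the other generators mod $2r(K)$ [Ch, ENS, NR]; see also [EN].

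**(F3)** For a plat front, $\mathcal A(K)$ can be computed in the diagram obtained by replacing each right cusp with a crossing followed by a loop. At every crossing the descending strand is the overstrand. Apart from the loops, the disks are embedded and run from a left cusp to the left quadrant of their positive corner. Their other corners occupy top or bottom quadrants of crossings [Ng, §§2.1–2.3].

## 2. Two lemmas

Let $\delta(l)=1$ if $l\equiv0\pmod m$, and $\delta(l)=0$ otherwise. We have $\eta^{-k}(0)=-\eta^k(0)$ for $k\neq0$. Also, $\eta^k(l)+\eta^k(l-1)$ is $2$ for $k=l$ and $0$ otherwise. Hence
$$s_V(0)=n_0,\qquad s_V(l)+s_V(l-1)=2n_l.\tag{2}$$
In particular $s(0)=1$ and $s(l)+s(l-1)=2\delta(l)$.

**Lemma 1.**

(a) *The function $s$ is well defined on $\Gamma$, and $s(l)+s(-l)=2\delta(l)$.*

(b) $s_V(l)=\sum_{u,v}s(l+\mu_u-\mu_v)$.

(c) *The number (1) is a Legendrian isotopy invariant, independent of the base point.*

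*Proof.* A function $\varphi$ on $\mathbb Z$ is determined by $\varphi(0)$ and the sums $\varphi(l)+\varphi(l-1)$. These data agree for $s(l)+s(-l)$ and $2\delta(l)$. For odd $m$ they agree for $s(l+m)$ and $s(l)$, because $s(m)=1$. This proves (a). They agree for the two sides of (b), by (a) and the formula $n_l=\sum_{u,v}\delta(l+\mu_u-\mu_v)$.

For (c), use (F2). A tame isomorphism preserves both factors of (1), since $s_V$ is defined on $\Gamma$. A stabilization adds generators $a$ and $\partial a$ of degrees $l$ and $l-1$. It multiplies $|\mathcal R(d,T)|$ by $q^{n_l}$, and by (2) it adds $2n_l$ to the sum in the exponent. ∎

Now consider any positive braid diagram with a Maslov potential $\nu$. Take the vector space with one basis vector of degree $\nu_i$ for each strand $i$. We index matrices by strands, not by heights. A matrix $D$ is *triangular* on a vertical line if $D_{ij}=0$ whenever $i$ lies below $j$ on that line.

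A *crossing $(i,j)$* is one where $i$ descends across $j$. Its degree is $\nu_i-\nu_j$. A *labeling* $\mathbf p$ assigns to each crossing an element $p\in\mathbb F$, with $p=0$ unless the degree is $0$ mod $m$. A labeling *transports* matrices from left to right across each crossing by
$$D\longmapsto(1+pE_{ij})^{-1}D\,(1+pE_{ij}),$$
where $E_{ij}$ is the matrix unit. Let $g(\mathbf p)$ be the product of all the factors $1+pE_{ij}$ from left to right.

**Lemma 2.** *Consider a permutation braid with $N$ crossings. Let $B_k$ be the group of invertible degree $0$ matrices that are triangular after $k$ crossings.*

(a) *If a transported matrix is triangular at both ends, it is triangular throughout.*

(b) *The matrices $g(\mathbf p)$ represent each coset in $B_0/(B_0\cap B_N)$ exactly once.*

*Proof.* The factor of the $l$-th crossing lies in $B_k$ for all $k<l$, since its two strands have not yet crossed.

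(a) Let $D_k$ be the matrix after $k$ crossings. As $g(\mathbf p)\in B_0$, the matrix $D_N$ is triangular for both the initial and the final order. Two strands in the same order at both ends never cross, so $D_N$ is triangular for every intermediate order. Finally, $D_k$ is conjugate to $D_N$ by factors in $B_k$.

(b) Let $H_k=B_0\cap B_k$, and let $(i,j)$ be the $k$-th crossing. Then $H_k=\{h\in H_{k-1}:h_{ij}=0\}$. For $h\in H_{k-1}$, exactly one label puts $(1+pE_{ij})^{-1}h$ in $H_k$, namely $p=h_{ij}/h_{jj}$. Induct on $k$. ∎

For $\beta$, number the strands by their left ends. Then $P(\mathbf p)=g(\mathbf p)w$, $B_0=B$ and $B_N=wBw^{-1}$. Moving a diagonal matrix past $g(\mathbf p)$ only rescales the labels. So (b) gives
$$B^m_\beta=\bigsqcup_{\mathbf p}P(\mathbf p)B=BwB.\tag{3}$$

## 3. Rulings of a plat

A *plat* is a front made of a column of $c$ left cusps, a positive braid on $2c$ strands, and a column of $c$ right cusps. A *cusp $(i,j)$* has upper branch $i$ and lower branch $j$. Let $L$ be a plat with a $\Gamma$-valued Maslov potential $\nu$, so that $\nu_i=\nu_j+1$ at each cusp.

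A *pairing* on a vertical line divides the strands into pairs, in each of which the upper potential exceeds the lower by $1$ mod $m$. Two pairs are either disjoint, nested or interlaced.

An *$m$-graded normal ruling* is a sequence of pairings that starts with the pairing given by the left cusps and ends with the one given by the right cusps. At a crossing $(i,j)$, the strands $i$ and $j$ must not be partners. The pairing stays the same except at a *switch*, where $i$ and $j$ exchange partners. A switch is allowed only if the crossing has degree $0$ mod $m$ and the two pairs arriving at it are not interlaced. Then
$$R^m_L(z)=\sum_{\text{rulings}}z^{\mathrm{sw}-c},$$
where $\mathrm{sw}$ is the number of switches.

For a pairing $\rho$, let $D_\rho=\sum E_{ij}$, summed over its pairs with $i$ above $j$. Start with this matrix for the pairing given by the left cusps. Let $X(L)$ be the set of labelings for which its transport is triangular throughout and ends with $D_{ij}\ne0$ at every right cusp $(i,j)$.

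The next proposition is a matrix form, for plats, of the theorem of [HR, NRSS].

**Proposition 3.** *Summing over the crossings $a$ of $L$,*
$$R^m_L(z)=z^{-c}q^{-\frac12\sum_a s(|a|)}\,|X(L)|.$$

*Proof.* **Normal form.** Let $D$ be triangular of degree $1$ and rank $c$, with $D^2=0$. We claim that $D$ is conjugate to a unique $D_\rho$ by a triangular matrix of degree $0$. We call $\rho$ the *type* of $D$.

Column reduction gives a homogeneous triangular basis $(v_j)$ such that the nonzero vectors $Dv_j$ have their lowest nonzero entries in distinct rows. Pair each such $j$ with that row $i$. The kernel of $D$ is spanned by the basis vectors it contains, and it contains $Dv_j$, so $Dv_i=0$. Replacing each such $v_i$ by $Dv_j$ gives $D_\rho$. The ranks of the lower left submatrices of $D$ determine $\rho$, which proves uniqueness.

If $i$ is immediately above $j$, triangular conjugation only rescales $D_{ij}$. So $D_{ij}\ne0$ exactly when $i$ and $j$ are partners. The last condition in the definition of $X(L)$ therefore says that the final type is the pairing given by the right cusps.

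**One crossing.** Suppose $D$ has type $\rho$ just before a crossing $(i,j)$. By Lemma 2(b) with $N=1$, triangular conjugation of $D$ only permutes the labels and conjugates the outcomes by elements of $B_1$. So, to count outcomes by type, we may take $D=D_\rho$. The outcome is then
$$D'=D_\rho+p(D_\rho E_{ij}-E_{ij}D_\rho).$$
If $i$ and $j$ are partners, $D'$ is not triangular. Otherwise it is triangular, and $p=0$ gives type $\rho$. For $p\neq0$, let $i',j'$ be the partners of $i,j$. Reduce columns in the new order, where $j$ precedes $i$.

| Position of $i',j'$ | Relevant columns of $D'$ | New type |
|---|---|---|
| $i'$ above, $j'$ below | $e_j\mapsto pe_{i'}$, $\ e_{j'}\mapsto e_j-pe_i$ | partners exchanged |
| both above | $e_j\mapsto e_{j'}+pe_{i'}$, $\ e_i\mapsto e_{i'}$ | $j$ pairs with the lower of $i',j'$ |
| both below | $e_{j'}\mapsto e_j-pe_i$, $\ e_{i'}\mapsto e_i$ | $i$ pairs with the higher of $i',j'$ |
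| $i'$ below, $j'$ above | $D'=D_\rho$ | $\rho$ |

So partners are exchanged exactly when $p\neq0$ and the two pairs were not interlaced. Thus the sequences of types of elements of $X(L)$ are exactly the rulings.

Call a crossing a *return* if it has degree $0$ mod $m$ and the pairs arriving at it are interlaced. A ruling with $\mathrm{ret}$ returns comes from $(q-1)^{\mathrm{sw}}q^{\mathrm{ret}}=z^{\mathrm{sw}}q^{(\mathrm{sw}+2\,\mathrm{ret})/2}$ labelings. It remains to show that
$$\mathrm{sw}+2\,\mathrm{ret}=\sum_a s(|a|).\tag{4}$$

**The exponent.** Given two pairs on a vertical line, number their four strands $1,2,3,4$ from the top. Assign them the weight

- $\delta(\nu_2-\nu_3)$ if they are disjoint;
- $\delta(\nu_1-\nu_2)=\delta(\nu_3-\nu_4)$ if they are nested;
- $0$ if they are interlaced.

Let $h$ be the sum of all these weights, and put
$$\Phi=h+\tfrac12\sum_{i\text{ above }j}s(\nu_i-\nu_j).$$
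At a crossing of degree $l$, the second term changes by $\delta(l)-s(l)$, by Lemma 1(a). The term $h$ changes by $0$ at a switch, by $\delta(l)$ if the arriving pairs are interlaced, and by $-\delta(l)$ otherwise. So the total change of $\Phi$ is $\mathrm{sw}+2\,\mathrm{ret}-\sum_a s(|a|)$.

At either end of the plat, each cusp contributes $s(1)/2$ to $\Phi$. Two cusps whose potentials differ by $e$ contribute a further
$$\delta(e-1)+\tfrac12\big(s(e+1)+2s(e)+s(e-1)\big)=\delta(e-1)+\delta(e)+\delta(e+1).$$
This is even in $e$. So the value of $\Phi$ at an end depends only on $C=\sum_{\text{cusps }(i,j)}x^{\nu_j}\in\mathbb Z[\Gamma]$.

At both ends, $(1+x)C$ is the sum of $x^{\nu_i}$ over all strands. The element $1+x$ is not a zero divisor in $\mathbb Z[\Gamma]$; for odd $m$, it divides $1+x^m=2$. So $C$ is the same at both ends, and hence so is $\Phi$. This proves (4). ∎

## 4. Proof of Theorem A

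By (F1) and Lemma 1(c), we may assume that $K$ is a plat with $c$ right cusps, and that one of them, called $*$, has its upper branch oriented to the right. Indeed, a Reidemeister I move creates such a cusp, and pulling all cusps outward gives a plat.

Put the base point on the loop at $*$, and insert $\beta$ in the upper branch just before $*$. Then $\Lambda=S(K,\beta)$ is a plat with $nc$ right cusps.

Let $\nu$ be the potential of $K$. Let $\varepsilon_i=1$ if strand $i$ of $K$ is oriented to the right, and $\varepsilon_i=-1$ otherwise. The Reeb chords $a=(i,j)$ of $K$ are its crossings and right cusps. They satisfy $|a|=\nu_i-\nu_j$ in $\Gamma$ and $(-1)^{|a|}=\varepsilon_i\varepsilon_j$ in $\mathbb F$.

### The block equations

Choose

- a differential on $V$ for each left cusp, writing $d_i$ for the one at the cusp where strand $i$ starts;
- an endomorphism $A_a$ of $V$ of degree $-|a|$ for each chord $a$.

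Form a matrix $D$ of $n\times n$ blocks, indexed by the strands of $K$. At the far left it is the direct sum, over the left cusps $(i,j)$, of
$$\begin{pmatrix}\varepsilon_id_i&1\\0&\varepsilon_jd_j\end{pmatrix}.\tag{5}$$
At a crossing $a=(i,j)$, replace $D$ by $(1+A_aE_{ij})^{-1}D\,(1+A_aE_{ij})$. We always have $D^2=0$. For each chord $a=(i,j)$, use the matrix $D$ just to its left to define
$$G_a=D_{ij}+D_{ii}A_a-A_aD_{jj}.$$

Suppose $D$ is block triangular just before a crossing $a=(i,j)$. Then the only blocks that change are
$$D_{ij}\mapsto G_a,\qquad D_{kj}\mapsto D_{kj}+D_{ki}A_a,\qquad D_{il}\mapsto D_{il}-A_aD_{jl},\tag{6}$$
for $k$ above and $l$ below the crossing. So $D$ stays block triangular if and only if $G_a=0$.

At any chord where $D$ is block triangular, $D^2=0$ gives, for every value of $A_a$,
$$D_{ii}G_a=-G_aD_{jj}.\tag{7}$$

Let $\mathcal S$ be the set of choices for which
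$$G_a=0\ \text{ at crossings},\qquad G_a\in B\ \text{ at right cusps }a\ne*,\qquad G_*\in BwB.$$
We count $\mathcal S$ in two ways.

### First count: labelings of the satellite

Let $y$ be the dimension of the space of strictly lower triangular endomorphisms of $V$ of degree $-1$. We claim that
$$|\mathcal S|=q^{c(n_1-y)}\,|X(\Lambda)|.\tag{8}$$
Group the strands of $\Lambda$ into blocks of $n$ parallel copies. Over each cusp or crossing of $K$, the crossings of $\Lambda$ form a permutation braid. At $*$ we include $\beta$ in this braid. By Lemma 2(a), triangularity need only be checked at the end of each such piece.

**A left cusp $(i,j)$.** Copy $u$ of the lower branch descends across copy $v$ of the upper branch for each $u<v$. The labels form an arbitrary strictly upper triangular matrix $Y$ of degree $1$. The transport is
$$\begin{pmatrix}1&0\\-Y&1\end{pmatrix}\begin{pmatrix}0&1\\0&0\end{pmatrix}\begin{pmatrix}1&0\\Y&1\end{pmatrix}=\begin{pmatrix}Y&1\\-Y^2&-Y\end{pmatrix}.$$
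This is triangular exactly when $Y^2=0$. It then equals (5), with $d_i=d_j=\varepsilon_iY$.

**A crossing $a=(i,j)$.** Every copy of $i$ descends across every copy of $j$. The labels form an arbitrary matrix $A_a$ of degree $-|a|$, and the elementary factors multiply to $1+A_aE_{ij}$. By (6), the result is triangular exactly when $G_a=0$.

**The right cusp $*=(i,j)$.** First the copies of $i$ pass through $\beta$, with labeling $\mathbf p$, and we renumber them by height. This conjugates by $P=P(\mathbf p)$ in block $i$. Then copy $v$ of $i$ descends across copy $u$ of $j$ for each $u<v$. These labels form an arbitrary strictly lower triangular matrix $Z$ of degree $-1$.

Put $A_*=PZ$. The part of the matrix belonging to this cusp becomes
$$\begin{pmatrix}P^{-1}D_{ii}P&P^{-1}G_*\\0&D_{jj}\end{pmatrix}.$$
Entries between different cusps of $K$ impose no condition. The copies of $i$ and $j$ now alternate. So the conditions defining $X(\Lambda)$ are that $P^{-1}D_{ii}P$ be upper triangular and that
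$$P^{-1}G_*\in B.\tag{9}$$

By (7), for any $Z$ of degree $-1$, condition (9) already forces $P^{-1}D_{ii}P$ to be strictly upper triangular. So (9) is the only condition. Moreover, (9) survives adding to $Z$ an upper triangular matrix $Z'$ of degree $-1$. Indeed, this changes $P^{-1}G_*$ by the strictly upper triangular matrix $(P^{-1}D_{ii}P)Z'-Z'D_{jj}$.

Allowing all $Z$ of degree $-1$ therefore multiplies the number of solutions $(\mathbf p,Z)$ by $q^{n_1-y}$. By (3), these enlarged solutions correspond bijectively to the matrices $A_*$ with $G_*\in BwB$: the coset $G_*B$ determines $\mathbf p$, and then $Z=P^{-1}A_*$.

**The other right cusps.** The same argument applies with $P=w=1$. This proves (8).

### Second count: representations

We claim that
$$|\mathcal S|=|B|^{c-1}\sum_d|\mathcal R(d,BwB)|.\tag{10}$$

Choose an element of $B$ for each left cusp, and write $b_i$ for the one at the cusp where strand $i$ starts. The group $B^c$ acts on $\mathcal S$ by
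$$d_i\mapsto b_id_ib_i^{-1},\qquad A_a\mapsto b_iA_ab_j^{-1}\quad\text{for }a=(i,j).$$
This conjugates every $D$ by $\operatorname{diag}(b_i)$, so it sends $G_a$ to $b_iG_ab_j^{-1}$.

Regard the left cusps as vertices and the right cusps as edges. Since $K$ is a knot, this graph is a cycle, and deleting $*$ leaves a path. Fix the element of $B$ at one end of the path to be $1$. Moving along the path, there is a unique choice of the other $c-1$ elements that makes $G_a=-1$ at every right cusp $a\ne*$.

Hence $|\mathcal S|=|B|^{c-1}|\mathcal S_0|$, where $\mathcal S_0\subset\mathcal S$ is defined by these equations $G_a=-1$. On $\mathcal S_0$, equation (7) shows that all the $d_i$ equal a single $d$, and that $G_*$ commutes with $d$.

It remains to identify $\mathcal S_0$ with the set of representations. We use the sign convention of [LR, §2.1]. A corner of a disk contributes $-1$ if it lies to the right of the oriented understrand. There is a further $-1$ if the boundary leaves the positive corner against the orientation of $K$. Replace each generator $a=(i,j)$ by $\varepsilon_ja$. A negative corner then contributes $a$ in the top quadrant and $-a$ in the bottom quadrant.

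On a vertical line with $k$ above $l$, consider the partial disks that start at a left cusp and end on the line between strands $k$ and $l$. Let $M_{kl}$ be the sum of their signed words, read counterclockwise from the line. Let all other entries of $M$ be $0$. By (F3), with $M$ taken just to the left of $a=(i,j)$,
$$\partial a=-\varepsilon_i(M_{ij}+\tau_a).\tag{11}$$
Here the loop term $\tau_a$ is $0$ at crossings, $t$ at $*$, and $1$ at the other right cusps.

Initially, the only nonzero entries of $M$ are $M_{ij}=1$ at the left cusps $(i,j)$. At a crossing $a=(i,j)$, the boundary of a partial disk goes straight or turns a convex corner. So the only changes are
$$M_{ij}\mapsto0,\qquad M_{kj}\mapsto M_{kj}+M_{ki}a,\qquad M_{il}\mapsto M_{il}-aM_{jl},$$
for $k$ above and $l$ below the crossing. This is the rule (6) with $G_a=0$.

Now take all $d_i=d$ and put $f(a)=A_a$. By induction from the left, $D=f(M)+\operatorname{diag}(\varepsilon_id)$ as long as $G_a=0$ at all earlier crossings. At the next chord,
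$$G_a=f(M_{ij})+\varepsilon_i\big(dA_a-(-1)^{|a|}A_ad\big).$$
By (11), the representation equation for $a$ is therefore equivalent to $G_a=-f(\tau_a)$.

These equations say that $G_a=0$ at crossings, that $G_a=-1$ at right cusps $a\ne*$, and that $f(t)=-G_*$. The representation equation for $t$ says that $f(t)$ commutes with $d$, which we saw is automatic. Since $-BwB=BwB$, we obtain $\mathcal S_0\cong\bigsqcup_d\mathcal R(d,BwB)$. This proves (10).

### Comparing the counts

We add up $s$ over the crossings of $\Lambda$.

- The crossings of $\beta$ give $\lambda_m(\beta)$.
- Those over a crossing $a$ of $K$ give $s_V(|a|)$, by Lemma 1(b).
- Those over one left cusp and one right cusp have degrees $\pm(\mu_u-\mu_v-1)$ for $u<v$. Together they give $2y$, by Lemma 1(a).

Also $|B|=(q-1)^nq^{(n_0-n)/2}=z^nq^{n_0/2}$. Let $\Sigma$ be the sum of $s_V(|a|)$ over the crossings of $K$. Proposition 3, (8) and (10) give
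$$\begin{aligned}
R^m_\Lambda(z)&=z^{-nc}\,q^{-\frac12(\lambda_m(\beta)+\Sigma+2cy)}\,q^{-c(n_1-y)}\,\big(z^nq^{n_0/2}\big)^{c-1}\sum_d|\mathcal R(d,BwB)|\\
&=q^{-\lambda_m(\beta)/2}z^{-n}\sum_d q^{-\frac12n_0-\frac12(\Sigma+c(2n_1-n_0))}\,|\mathcal R(d,BwB)|.
\end{aligned}$$
By (2), $2n_1-n_0=s_V(1)$, which is the contribution of a right cusp to (1). By (3), $BwB=B^m_\beta$. So the summand is $\widetilde{\operatorname{Rep}}_m(K,(V,d),B^m_\beta)$, and Theorem A is proved. ∎

**Remark.** In [LR, §6], Theorem A is also stated with the augmentation number of the satellite on the left, which equals the ruling polynomial by [HR, NRSS]. That version is for positive braids that are path generated and path injective. It covers no further braids.

Indeed, path injectivity means that $(\Delta,\mathbf p,U)\mapsto\Delta P(\mathbf p)U$ is injective when the degree restrictions are dropped. If two strands cross twice, one of their crossings is $(i,j)$ with $i$ above $j$ at the right end. Label it $1$ and all other crossings $0$. Then $P(\mathbf p)=(1+E_{ij})w=P(\mathbf 0)U$ with $U$ unipotent upper triangular, so injectivity fails.

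## 5. Proof of Theorem B

Take $\mu=0$. Since $m\ne1$, the only differential on $V$ is $0$. Moreover $\lambda_m(\beta)=l(\beta)$, and $B$ is the full upper triangular group. Sum Theorem A over the Bruhat decomposition $GL_n(\mathbb F)=\bigsqcup_wBwB$:
$$\sum_{\beta\in S_n}q^{l(\beta)/2}R^m_{S(K,\beta)}(z)=z^{-n}q^{-n^2/2}\,|GL_n(\mathbb F)|\,\operatorname{Rep}_m(K,\mathbb F_q^n).$$
Since $|GL_n(\mathbb F)|=q^{n(n-1)/2}\prod_{k=1}^n(q^k-1)$, the coefficient on the right is $\alpha_n$. ∎

As in [LR], for $m=2$ one can apply Rutherford's identity $R^2_L(z)=P_L(a,z)|_{a^{-1}=0}$ for the framed HOMFLY-PT polynomial [Ru] to each term. The colored HOMFLY-PT polynomial $P_{n,K}$ is defined by the same linear combination of satellites, so $\operatorname{Rep}_2(K,\mathbb F_q^n)=P_{n,K}(a,q)|_{a^{-1}=0}$.

## References

- [Ba] S. Barannikov, *The framed Morse complex and its invariants*, Adv. Soviet Math. 21 (1994), 93–115.
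- [Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002).
- [CP] Yu. Chekanov and P. Pushkar, *Combinatorics of fronts of Legendrian links, and Arnol'd's 4-conjectures*, Russian Math. Surveys 60 (2005).
- [EN] J. Etnyre and L. Ng, *Legendrian contact homology in $\mathbb R^3$*, arXiv:1811.10966.
- [ENS] J. Etnyre, L. Ng and J. Sabloff, *Invariants of Legendrian knots and coherent orientations*, J. Symplectic Geom. 1 (2002).
- [GH] M. Gorsky and F. Haiden, *Counting in Calabi–Yau categories, with applications to Hall algebras and knot polynomials*, arXiv:2409.10154.
- [Ha] F. Haiden, *Flags and tangles*, arXiv:1910.04182.
- [He] M. B. Henry, *Connections between Floer-type invariants and Morse-type invariants of Legendrian knots*, arXiv:0911.1735.
- [HR] M. B. Henry and D. Rutherford, *Ruling polynomials and augmentations over finite fields*, J. Topol. 8 (2015); arXiv:1308.4662.
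- [Ka] T. Kálmán, *Braid-positive Legendrian links*, arXiv:math/0608457.
- [LR] C. Leverson and D. Rutherford, *Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial*, Quantum Topol. 11 (2020), 55–118; arXiv:1802.10531.
- [Mu] J. Murray, *The homotopy cardinality of the representation category for a Legendrian knot*, arXiv:2304.03761.
- [MR] J. Murray and D. Rutherford, *Legendrian DGA representations and the colored Kauffman polynomial*, SIGMA 16 (2020), 017.
- [Ng] L. Ng, *Computable Legendrian invariants*, Topology 42 (2003); arXiv:math/0011265.
- [NR] L. Ng and D. Rutherford, *Satellites of Legendrian knots and representations of the Chekanov–Eliashberg algebra*, Algebr. Geom. Topol. 13 (2013), 3047–3097.
- [NRSS] L. Ng, D. Rutherford, V. Shende and S. Sivek, *The cardinality of the augmentation category of a Legendrian link*, arXiv:1511.06724.
- [NS] L. Ng and J. Sabloff, *The correspondence between augmentations and rulings for Legendrian knots*, arXiv:math/0503168.
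- [NT] L. Ng and L. Traynor, *Legendrian solid-torus links*, J. Symplectic Geom. 2 (2004).
- [Ru] D. Rutherford, *The Thurston–Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond*, Int. Math. Res. Not. (2006).
- [Si] S. Sivek, *A bordered Chekanov–Eliashberg algebra*, J. Topol. 4 (2011).
- [Su] T. Su, *Ruling polynomials and augmentations for Legendrian tangles*, arXiv:1707.04948.
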